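\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\def\LL{\mathcal{L}}
\def\eps{\varepsilon}
\newcommand{\iv}[2]{\langle #1,#2\rangle}
\newcommand{\cl}[1]{\mathbf{#1}}
\newcommand{\rc}[1]{\bar{\mathbf{#1}}}
\newcommand{\pr}[1]{\mathsf{#1}}

\newtheorem{conj}{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thrlemma}{Threshold Lemma}
\newtheorem*{pathlemma}{Path Lemma}
\newtheorem*{fraclemma}{Fractional Lemma}
\newtheorem*{matchlemma}{Matching Lemma}
\newtheorem*{replemma}{Repair Lemma}

\begin{document}
\title{Large graphs of average degree above $\delta\approx1.43$ are antimagic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph with $m$ edges is antimagic if its edges can be numbered $1,\ldots,m$ so
that no two vertices see the same total. Eccles conjectured that every graph of
average degree at least $\sqrt2$, with no isolated edge and at most one isolated
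vertex, is antimagic. We determine the correct constant for large graphs. It is
the solution $\delta$ of an explicit extremal problem, and
$10/7<\delta\le 33/23$. For forests the correct constant is $10/7$. We also show
that, for large graphs without isolated edges or vertices, the connectivity
hypothesis in the Hartsfield--Ringel conjecture can be weakened to having at
most $(2/5-\eps)m$ components. The constant $2/5$ is best possible.
\end{abstract}

\section{Introduction}
The rows and columns of a magic square can be viewed as the vertices of
$K_{n,n}$, and its entries as numbers on the edges, so that every vertex sees the
same total. Antimagic labelings ask for the opposite. For a simple graph $G$ with
$m$ edges, a \emph{labeling} is a bijection $f:E(G)\to\{1,\ldots,m\}$, and the
\emph{sum} at a vertex $v$ is $f(v)=\sum_{e\ni v}f(e)$. We say that $G$ is
\emph{antimagic} if some labeling gives pairwise distinct sums. The subject began
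with a conjecture of Hartsfield and Ringel.

\begin{conj}[\cite{HR}]
All connected graphs on at least three vertices are antimagic.
\end{conj}

Alon, Kaplan, Lev, Roditty, and Yuster~\cite{AKLRY} proved this for $n$-vertex
graphs of minimum degree at least $C\log n$. Regular graphs of odd degree were
handled by Cranston~\cite{Cra} (the journal version is joint with Liang and
Zhu), and the remaining regular graphs in~\cite{BBV,CLPZ}. Recently Deng and
Yu~\cite{DY} showed that minimum degree 7 suffices, and Gao and Shan~\cite{GS}
proved Conjecture~1 for all graphs with at least $10^{795}$ vertices.

Eccles~\cite{Ecc} suggested that what matters is the number of edges, and not
connectivity. Call a graph \emph{admissible} if it has no isolated edge and at
most one isolated vertex; every antimagic graph is admissible. He proved that
admissible graphs of average degree at least 4182 are antimagic. He also proposed
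the following strengthening of Conjecture~1, which is highlighted in~\cite{Cra}.

\begin{conj}[Eccles]
All admissible graphs of average degree at least $\sqrt2$ are antimagic.
\end{conj}

The obstacle to such a statement is the 3-vertex path $P_3$. Shang, Lin, and
Liaw~\cite{SLL} determined how many copies of $P_3$ can be added to a star
without losing antimagicness. Chavez, Le, Lin, Liu, and Shurman~\cite{CLLLS} gave
an upper bound with any graph in place of the star. These results imply that
$K_{1,k}\cup(2k+2)P_3$ is not antimagic. Its average degree tends to
$10/7>\sqrt2$, so Conjecture~2 fails as stated. The real problem is to find the
correct constant.

In this paper we solve that problem for large graphs. We define a constant
$\delta$, with
\[
1.4285<10/7<\delta\le 33/23<1.4348,
\]
and prove that every large admissible graph of average degree at least
$\delta+\eps$ is antimagic. No smaller constant works, and the extremal graphs
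have the form $K_{2,k}\cup tP_3$. We also prove that a large admissible graph is
antimagic whenever at most $(2/5-\eps)m$ of its components are trees. This too is
sharp, and it shows that the threshold for forests is exactly $10/7$. In
particular, all but finitely many graphs with no component $K_1$, $K_2$, or $P_3$
are antimagic. This contains the theorem of Gao and Shan for undirected graphs,
though without their explicit bound on the order.

Our proof first solves a fractional version of the problem, then rounds the
solution with hypergraph matchings, and finally removes the few remaining
coincidences one at a time. Gao and Shan also use hypergraph matchings followed
by exchanges of labels, measure progress by the number of distinct sums, and
treat graphs with many leaves separately. The use of labels of internal edges as
sums for copies of $P_3$ appears in~\cite{CLLLS,LY}. The main new ingredient is a
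decomposition of an arbitrary graph into pieces with explicit fractional
labelings, of which only one, a vertex of degree 2, falls short of the ratio $10/7$.

\section{Main Result}
An edge is \emph{pendant} if it meets a leaf, and \emph{internal} otherwise. We
write $n$, $m$, and $\ell$ for the numbers of vertices, edges, and internal edges
of $G$. For a random variable $Y$ we write $\LL(Y)$ for its law, and $\lambda$
denotes Lebesgue measure. The \emph{density} of a weighted family of random
variables is the density of the corresponding weighted sum of their laws.

We start by defining $\delta$. Call $t\ge0$ \emph{feasible} if there are random
pairs $(y,y')$ and $(a,a')$ in $[0,5]^2$ such that, with $c=(2+2t)/5$,
\begin{align}
\LL(y)+\LL(y')+t\LL(a)+t\LL(a')&=c\lambda|_{[0,5]},\label{feas1}\\
\LL(y+y')+t\LL(a)+t\LL(a')+t\LL(a+a')&\le c\lambda.\label{feas2}
\end{align}
Here $(y,y')$ models the labels at a vertex of degree 2 in $K_{2,k}$, and $(a,a')$
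models the labels on a copy of $P_3$. The scale $5$ is chosen only for convenience.

\begin{thrlemma}
There is a largest feasible number $\tau$, and $59/7\le\tau<9$. If $t>\tau$, then
$K_{2,k}\cup\lfloor tk\rfloor P_3$ is not antimagic for large $k$.
\end{thrlemma}
\begin{proof}
The last row of Table~\ref{tab} below shows that $59/7$ is feasible. The feasible
set is closed, by weak compactness. Let $t$ be feasible. Give $(y,y')$ weight 1
and $(a,a')$ weight $t$, so that the total weight is $5c/2$. Call an outcome
\emph{high} if its two entries add to more than 5, and \emph{low} otherwise. Let
$\mu$ be the weight of the high outcomes. By~\eqref{feas2} their sums total at
least $5\mu+\mu^2/(2c)$, and by~\eqref{feas1} their entries total at most
$10\mu-2\mu^2/c$. Hence $\mu\le 2c$. Comparing \eqref{feas1} with \eqref{feas2}
shows that the measure of the low sums is at most $\LL(y)+\LL(y')$, which has mass
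2. Thus $5c/2\le 2c+2$, that is, $t\le 9$.

If $t=9$, then all these estimates are tight. So the high entries fill $[1,5]$,
the low entries fill $[0,1]$, and the measure of the low sums equals
$\LL(y)+\LL(y')$. Then $y,y'\le2$, so $(y,y')$ is always low, and so $y,y'\le 1$.
Now the low sums are at most 1 and have mean 1, which contradicts~\eqref{feas2}.

Finally, suppose that $K_{2,k}\cup\lfloor tk\rfloor P_3$ is antimagic for
infinitely many $k$. Multiply the labels by $5/m$, and take the labels at a random
vertex of degree 2 in $K_{2,k}$ and on a random copy of $P_3$. A weak limit shows
that $t$ is feasible.
\end{proof}

We set
\[
\delta=\frac{4(1+\tau)}{1+3\tau},\qquad\text{so that}\qquad \frac{10}{7}<\delta\le\frac{33}{23}.
\]

Next we decompose the graph. Let $S$ be a set of edges that forms vertex-disjoint
paths and cycles. A nonleaf is \emph{full} if it meets two edges of $S$, and
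\emph{short} otherwise. A \emph{cherry} is a component of $S$ that consists of two
pendant edges. An \emph{ear} is a vertex of degree 2 that meets no edge of $S$.
The \emph{excess} of a graph is the sum of $|E(C)|-|V(C)|$ over its components $C$
that are not trees.

\begin{pathlemma}
Let $H$ be a graph with excess $x$ and with no component $K_1$, $K_2$, or $P_3$.
We can choose $S$ so that there are at most $3x$ ears and the following holds. If
$v$ is short and $vw\in E(H)\setminus S$, then $w$ is full, is not the center of a
cherry, and is not in the same component of $S$ as $v$.
\end{pathlemma}
\begin{proof}
We may assume that $H$ is connected. If $H$ is a tree, root it at a leaf, and put
in $S$ one edge from each nonleaf to a child. Otherwise take a connected spanning
unicyclic subgraph, rooted at its cycle. Put in $S$ the cycle, and one edge to a
child from each vertex off the cycle that has a child. A nonleaf missed by $S$
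meets an edge outside this subgraph, so $S$ misses at most $2x$ nonleaves.

While some edge $vw$ violates the condition, add it to $S$. If $w$ was the center
of a cherry, also delete one edge of that cherry. If $w$ was a full vertex on the
same path as $v$, also delete the edge of that path that leaves $w$ in the
direction away from $v$; call this a \emph{switch}. No step destroys a cycle of
$S$, and each switch creates one. A tree allows no switch. Otherwise $H$ has at
most $x+1$ disjoint cycles and we began with one, so there are at most $x$
switches. Every other step increases the sum of $|S|$ and the number of internal
edges in $S$. Thus the process ends. Only a switch can increase the number of
nonleaves missed by $S$, and it does so by at most one.
\end{proof}

Given such an $S$, a short vertex that meets an edge of $S$ \emph{claims} two of
its edges outside $S$, or one if it has only one. A short vertex that meets no
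edge of $S$ claims five of its edges, or all of them if it has fewer. Claimed
edges are internal, and no edge is claimed twice. An edge is \emph{spare} if it is
neither claimed nor in $S$.

We now give random labels to each kind of piece, together with as many copies of
$P_3$ as it can support. Let $X$ be uniform on $[0,1]$, and write
$\iv ab=a+(b-a)X$. All entries of a tuple use the same $X$, so
$\iv ab+\iv cd=\iv{a+c}{b+d}$. For $i\in\{0,\ldots,4\}$ put $\cl i=\iv i{i+1}$ and
$\rc i=\iv{i+1}i$; we call these labels of \emph{class} $i$. Put
$\sigma=\iv{\frac12}1$ and $\bar\sigma=\iv1{\frac12}$. We label copies of $P_3$ by
the following \emph{pairs}. The last column gives the density of the two labels on
$[0,1],\ldots,[4,5]$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{lll}
\text{pair}&\text{sum}&\text{density of labels}\\ \hline
\pr D=(\cl0,\cl0)&\iv02&(2,0,0,0,0)\\
\pr F=(\iv{\frac12}0,\cl0)&\sigma&(3,0,0,0,0)\text{, together with one label }\sigma\text{ or }\bar\sigma\\
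\pr L_i=(\rc0,\iv{i-1}{i+1})&\cl i&1\text{ on }[0,1]\text{, plus }\frac12\text{ on }[i-1,i+1]\\
\pr B=(\cl0,\iv14)&\iv15&(1,\frac13,\frac13,\frac13,0)\\
\pr P=(\cl1,\cl4)&\iv57&(0,1,0,0,1)\\
\pr Q=(\cl2,\cl3)&\iv57&(0,0,1,1,0)\\
\pr J=(\iv14,\rc3)&\iv57&(0,\frac13,\frac13,\frac43,0)\\
\pr K=(\iv03,\rc4)&\iv57&(\frac13,\frac13,\frac13,0,1)\\
\pr N=(\iv24,\rc3)&\iv67&(0,0,\frac12,\frac32,0)\\
\pr U=(\cl2,\cl4)&\iv68&(0,0,1,0,1)\\
\pr T=(\cl4,\cl4)&\iv8{10}&(0,0,0,0,2)
\end{array}
\]

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r p{3.2cm} r p{3.9cm} p{5.3cm} r r}
&piece&$k$&labels&pairs&$c$&$r$\\ \hline
1&spare pendant edge&1&$(\cl0)$&$\pr P+\pr Q$&1&0\\
2&spare internal edge&1&$(\sigma)$&$\pr F+3\pr P+3\pr Q$&3&0\\ \hline
3&edge of $S$, full ends&6&$2(\cl2)+4(\cl3)$&$2\pr L_2+4\pr L_3+5\pr P+\pr U$&6&3\\
4&edge of $S$, full ends&12&$12(\iv15)$&$12\pr B+5\pr P+5\pr Q+2\pr T$&12&6\\ \hline
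5&$z$ to a leaf, $j=1$&2&$(\cl0,\cl0)+(\cl4,\cl1)$&$\pr D+3\pr P+4\pr Q$&4&0\\
6&$z$ to a leaf, $j=2$&1&$(\cl4,\cl1,\cl0)$&$2\pr D+4\pr P+5\pr Q$&5&$\frac12$\\
7&$z$ to short, $j=1$&6&$2(\cl4,\cl0)+4(\cl4,\cl1)$&$4\pr D+2\pr L_1+2\pr L_4+10\pr P+14\pr Q+\pr U$&15&0\\
8&$z$ to short, $j=2$&4&$4(\cl4,\cl1,\cl0)$&$8\pr D+2\pr L_4+18\pr P+21\pr Q+\pr U$&22&2\\
9&$z$ to full, $j=1$&30&$30(\iv25,\iv02)$&$30\pr D+4\pr L_2+4\pr L_3+4\pr L_4+3\pr J+9\pr K+69\pr P+72\pr Q$&90&$\frac{15}2$\\
10&$z$ to full, $j=2$&2&$2(\cl3,\rc1,\iv02)$&$2\pr D+2\pr L_1+2\pr L_3+6\pr K+6\pr P+9\pr Q$&12&$\frac32$\\ \hline
11&no edge of $S$, $j=3$&14&$6(\cl2,\cl1,\rc1)+8(\cl0,\sigma,\sigma)$&$16\pr D+16\pr F+2\pr L_2+9\pr J+24\pr K+6\pr N+74\pr P+77\pr Q$&98&0\\
12&no edge of $S$, $j=4$&9&$4(\cl2,\cl1,\cl1,\rc0)+(\cl1,\cl1,\cl1,\rc1)+4(\cl0,\rc0,\sigma,\sigma)$&$24\pr D+8\pr F+15\pr J+18\pr K+67\pr P+70\pr Q+5\pr U$&90&0\\
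13&no edge of $S$, $j=5$&2&$2(\cl1,\cl1,\cl1,\bar\sigma,\bar\sigma)$&$4\pr F+6\pr L_1+6\pr J+15\pr K+10\pr P+18\pr Q+\pr U$&26&1\\ \hline
14&ear, $j=2$&35&$20(\sigma,\sigma)+10(\cl1,\cl1)+5(\cl2,\cl3)$&$40\pr F+12\pr J+36\pr K+96\pr P+111\pr Q$&132&0\\ \hline
\end{tabular}
\caption{Each row describes $k$ copies of a piece. In rows 5--14 the piece is a
short vertex that claims $j$ edges. In rows 5--10 this vertex meets an edge
$z\in S$; the row names the other end of $z$ and lists the label of $z$ first. In
rows 7 and 8 the edge $z$ counts with weight $1/2$.}\label{tab}
\end{table}

Table~\ref{tab} lists the pieces. The short vertices in rows 6, 8, 10, and 13 are
\emph{open}: they may meet further edges. In the other rows all edges at the short
vertex are listed. The \emph{reserve} $r$ of a row is $1/2$ for each open vertex,
plus $1/4$ for each full end of a listed edge of $S$. By the \emph{sums} of a row
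we mean the sums of its pairs and of its short vertices that are not open. Every
row has the following properties.
\begin{itemize}
\item[(T1)] Its labels, including those in its pairs, have density $c$ on $[0,5]$.
\item[(T2)] On $[0,5]$, its sums have the same density as its labels on internal edges.
\item[(T3)] On $(5,\infty)$, its sums have density at most $c-r$.
\item[(T4)] The sum at an open vertex is uniform on $[5,7]$ or on $[5,8]$.
\end{itemize}
Checking these takes only addition. For example, in row 11 the labels have densities
\[
8+48+32+2+8,\quad 12+1+3+8+74,\quad 6+1+3+8+3+77,\quad 12+9+77,\quad 24+74,
\]
all equal to 98. The sums of $16\pr F$ match the 16 labels $\sigma$. The other
internal labels have density $(8,12,6,0,0)$, which is matched by the sums of
$16\pr D$, $8(\cl0,\sigma,\sigma)$, and $2\pr L_2$. Above 5, the sums in row 11
have density $92+6$ on $[5,7]$. In row 7 they have density $15$, $14\frac12$, and
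$\frac12$ on $[5,6]$, $[6,7]$, and $[7,8]$. In every other row, the part of each
sum above 5 is uniform on an interval of length 2, and (T3) holds in a stronger form.
\begin{itemize}
\item[(T3$'$)] Except in rows 7 and 11, half the mass of the sums above 5 is at most $c-r$.
\end{itemize}

Row 14 shows that $295/35=59/7$ is feasible, and this is its only use. In rows
1--13, the number of pairs per copy equals
\begin{equation}\label{count}
7(\text{internal edges})+2(\text{pendant edges})-5(\text{short vertices})
-\tfrac52(\text{full ends of edges of }S).
\end{equation}
For an ear, \eqref{count} equals 9, but an ear can support only $\tau$ pairs.

From now on $G$ ranges over a sequence of graphs with $m\to\infty$ and with no
isolated vertices or isolated edges. Asymptotic notation refers to this sequence,
and \emph{whp} means with probability $1-o(1)$. For a function $g$ on the edges we
write $g(v)=\sum_{e\ni v}g(e)$. Let $W$ be either $V(G)$ or the set of nonleaves.
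A random function $g:E(G)\to[0,m]$ is a \emph{fractional labeling for $W$ with
slack $\rho$} if the following hold.
\begin{itemize}
\item[(G1)] The edges can be partitioned into sets of size $O(\log m)$ whose labels are
independent.
\item[(G2)] $\sum_e\LL(g(e))=\lambda|_{[0,m]}$.
\item[(G3)] $\sum_{v\in W}\LL(g(v))\le(1-\rho)\lambda+\nu$, where $\nu$ is a measure of mass $o(m)$.
\end{itemize}
The \emph{surplus} of a set $Y$ of pendant edges is $\sum_v\max\{0,d_Y(v)-2\}$,
where $d_Y(v)$ is the number of edges of $Y$ at $v$.

\begin{fraclemma}
Fix $\eps>0$. Suppose that each $G$ has average degree at least $\delta+\eps$, or
has at most $(2/5-\eps)m$ components that are trees. If $\ell=\Omega(m)$, then
there is a fractional labeling for $V(G)$ with fixed slack $\rho>0$. If
$\ell=o(m)$, then there is one for the set of nonleaves, which also satisfies:
\begin{itemize}
\item[\rm(G4)] whp, all but $o(m)$ nonleaves have sum at least $m$ and meet two labels
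that are at least $m/5$;
\item[\rm(G5)] the pendant edges with $g(e)\ge0.92m$ have expected surplus $\Omega(m)$.
\end{itemize}
\end{fraclemma}
\begin{proof}
We use labels in $[0,5]$ and multiply by $m/5$ at the end. Let $G=H\cup pP_3$, where
$H$ has no component $P_3$. Choose $S$ in $H$ by the Path Lemma, and let $q$ be the
number of ears.

We partition $E(H)$ into \emph{blocks}. Each component of $S$ other than a cherry,
with the edges claimed by its short ends, is a block. The edges claimed by a
vertex that meets no edge of $S$ form a block. Each spare edge is a block. The
center of a cherry meets a third edge, which is spare by the Path Lemma, and we add
the cherry to the block of one such edge. Each nonleaf \emph{belongs} to the block
that contains its edges of $S$ and its claimed edges, and it meets at least two
edges of that block. Each leaf belongs to the block of its edge.

We give each block two random labelings. Our bounds on the sums at vertices
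belonging to a block will hold for any fixed nonnegative labels outside the block.
They rest on a simple fact: if a random variable is at least $a$ and has density at
most $d$, then the same is true after adding a nonnegative constant.

\medskip\noindent\emph{Tight labelings.}
For a block $b$ with $k_b$ edges, we construct a random labeling and a family of
pairs of total weight $t_b\ge0$ with the following property. Regard the pairs as
labeled copies of $P_3$, and let $c_b=(k_b+2t_b)/5$. Then the labels have density
$c_b$ on $[0,5]$, and the sums at the vertices belonging to $b$ and at the vertices
of these copies have density at most $c_b$ everywhere.

For an ear, use the random pairs witnessing that $\tau$ is feasible. Every other
piece takes its labels and its pairs from its row of Table~\ref{tab}, divided by
$k$. We use row 4 on paths of $S$ that join two leaves, and row 3 elsewhere. If an
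edge of $S$ has two short ends, then their tuples share the same $X$.

It remains to label the pendant edges of $S$ at full vertices, and to couple the
labels along the components of $S$ that contain full vertices. In such a component
we give each edge the label $i+X$, with a random class $i$ and one common $X$ that
is independent of the classes. We arrange that consecutive classes add to at least 5.
\begin{itemize}
\item On a cycle, properly color the edges with three colors. Give class 2 to a
random color and class 3 to the other two.
\item On a path with a short end, a pendant edge (if there is one) has class 2 or 3
with equal probability. To compensate, we delete weight $1/2$ of $\pr Q$ from the
pairs of the short end. Every edge of the path must have a class in $\{2,3,4\}$,
and has class 2 with probability at most $1/2$. So a fair coin can decide whether
only the odd edges or only the even edges may have class 2. In rows 9 and 10 the
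claimed labels are functions of the label of $z$.
\item On a path joining two leaves, other than a cherry, alternate the classes $i$
and $5-i$, where $i$ is uniform in $\{1,2,3,4\}$. Then reset the class of each
pendant edge to 4 with probability $1/6$. The two pendant edges have the same
density as $(5\pr P+5\pr Q+2\pr T)/12$, which we delete from the pairs of one
internal edge.
\item A cherry receives the labels $\pr Q$, independently of its spare edge, and we
delete one $\pr Q$ from the pairs of that edge.
\end{itemize}
By the Path Lemma, no edge claimed by an end of a path meets a full vertex of the
same path. So the sum at each full vertex is at least 5 and has density at most
$1/2$. By (T4), the same holds for open vertices. The reserves pay for these
densities, apart from $1/4$ for each pendant edge of $S$ at a full vertex. By
(T3$'$), the deleted pairs pay for the rest. Since the sum at a leaf is its label,
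(T1)--(T3) give the required property.

Let $T=\sum_bt_b$. Each pendant edge of $S$ at a full vertex deleted weight
$1/2=5/2-2$, so \eqref{count} gives $T=7|E(H)|-5|V(H)|-(9-\tau)q$. Hence
\[
T-p=7m-5n-(9-\tau)q,\qquad\text{and also}\qquad \tau q\le T\le 7m .
\]
We claim that $T-p=\Omega(m)$. Suppose first that $G$ has $a\le(2/5-\eps)m$ tree
components and excess $x$. Then $n-m=a-x$ and $(9-\tau)q\le\frac47\cdot3x$, so
$T-p\ge 2m-5a\ge5\eps m$. Suppose instead that $2m/n\ge\delta+\eps$, and that
$T-p\le o(m)$ along a subsequence. Then $m\ge2q+2p\ge(2+2\tau)q-o(m)$, and therefore
\[
5n\ge 7m-\frac{9-\tau}{2+2\tau}\,m-o(m)=\frac{10m}{\delta}-o(m),
\]
a contradiction. Thus $\theta=p/T$ is bounded away from 1.

\medskip\noindent\emph{Loose labelings.}
Let $b$ have $k$ edges, of which $i$ are internal. We label $b$, using no pairs, so
that the labels have density $k/5$ on $[0,5]$ and the sums at vertices belonging to
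$b$ have density at most $k/5-i/75$ everywhere. When $i=0$, the sums will also have
density at most $k/5-1/10$ above 5.

Except in the two cases below, give all edges of $b$ the same uniform label. The
leaves contribute density $(k-i)/5$ on $[0,5]$, and each nonleaf contributes at most
$1/10$. This suffices when at most $3i/2$ nonleaves belong to $b$. It also suffices
for a spare internal edge with cherries, since the center of a cherry then
contributes at most $1/15$.

The first remaining case is a path of three edges joining two leaves. Write
$\alpha=\iv0{\frac52}$ and $\beta=\iv{\frac52}5$. Label the path by
$(\alpha,\beta,\iv05)$, $(\alpha,\beta,\alpha)$, or $(\beta,\alpha,\beta)$, with
probabilities $\frac8{10}$, $\frac1{10}$, $\frac1{10}$. The internal label has
density $3/75$ below $5/2$ and $27/75$ on $[5/2,5]$. The two nonleaf sums are at
least $5/2$ and together have density at most $26/75$.

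The second case is a spare pendant edge with a cherry. Label the cherry by $\pr P$,
$\pr Q$, or $\pr T$, with probabilities $\frac3{10}$, $\frac6{10}$, $\frac1{10}$.
Independently, give the spare edge a label $\cl0$, $\cl1$, or $\cl4$, with
probabilities $\frac6{10}$, $\frac3{10}$, $\frac1{10}$. The sum at the center is at
least 5 and has density at most $1/2$.

\medskip\noindent\emph{The mixture.}
Independently for each block, use the tight labeling with probability $\theta$ and
the loose labeling otherwise. Label each of the $p$ copies of $P_3$ independently by
a pair drawn from the union of all the families, normalized by $T$. Each family is
then used with weight $\theta$. So the labels have density $m/5$ on $[0,5]$, which
gives (G2), and the sums at all vertices have density at most $m/5-(1-\theta)\ell/75$.
When $\ell=\Omega(m)$, this gives (G3).

Suppose that $\ell=o(m)$, and let $s$ be the number of spare pendant edges. The
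blocks that contain an internal edge contribute $O(\ell)$ to $T$, so $s=\Omega(m)$.
The nonleaf sums below 5 have mass at most $\ell$, and above 5 they have density at
most $m/5-(1-\theta)s/10$. This gives (G3). All but $2\ell$ nonleaves are centers of
star components. Apart from an expected $O(\ell)$ copies of $P_3$, each of these
stars contains one of the pairs $\pr P$, $\pr Q$, $\pr T$, which gives (G4). Each
spare pendant edge has its label in $[4.6,5]$ with probability bounded away from 0,
independently of the others. The same is true of all three labels in the block of a
spare pendant edge with a cherry. Only $O(\ell)$ spare pendant edges lie at vertices
that meet an internal edge and have at most two spare pendant edges. This gives (G5).

Finally, to obtain (G1), cut each block with more than $\log m$ edges into
$\Theta(\log m)$-edge segments of its path or cycle, keeping claimed edges with the
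end that claims them. Label the segments from independent copies of the labeling of
the block. This preserves (G2), and affects our bounds at only $O(m/\log m)$ vertices.
\end{proof}

To round a fractional labeling we use Kahn's form of the Frankl--R\"odl--Pippenger
theorem~\cite{Kahn}. Consider a hypergraph with nonnegative weights on its
hyperedges. The \emph{load} on a node, or on a pair of nodes, is the total weight of
the hyperedges containing it. Kahn's theorem states that for all $k$ and $\gamma>0$
there is $\zeta>0$ with the following property. If all hyperedges have size at most
$k$, all nodes have load at most 1, and all pairs have load at most $\zeta$, then
some matching has size at least $1-\gamma$ times the total weight.

The \emph{partial sum} of an edge $e$ at an end $v$ is $f(v)-f(e)$. Distinct edges
at the same vertex have distinct partial sums there.

\begin{matchlemma}
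Let $g$ be a fractional labeling for $W$ with fixed slack $\rho>0$. After passing to
a subsequence, whp there are a labeling $f$ and a set $R\subseteq\mathbb Z$ such that:
\begin{itemize}
\item[\rm(a)] $f(e)=g(e)+o(m)$ for all but $o(m)$ edges $e$;
\item[\rm(b)] all but $o(m)$ vertices of $W$ have distinct sums that lie outside $R$;
\item[\rm(c)] each integer occurs as a partial sum at only $o(m)$ nonleaves;
\item[\rm(d)] for every interval $I\subseteq\{1,\ldots,m\}$ and any $k\le4$ distinct
integers $\eta_i\in[0,m^2]$, the number of $y\in I$ with all $y+\eta_i\in R$ is
$\rho^k|I|+o(m)$.
\end{itemize}
\end{matchlemma}
\begin{proof}
Fix $\Delta$, and call a vertex \emph{small} if its degree is at most $\Delta$. At
most $2m/\Delta$ vertices are not small. We prove the lemma with an extra error of
$2m/\Delta$ in (b) and (c); it then suffices to let $\Delta$ grow slowly.

\medskip\noindent\emph{Smoothing.}
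Let $\omega\le\log m$ tend slowly to infinity. Form $h$ by adding to each $g(e)$ an
independent uniform variable in $[-m/\omega,m/\omega]$. Clearly $h$ satisfies (G2) up
to an error of mass $o(m)$. We claim that it satisfies (G3) for the small vertices of
$W$. For each $d$, sum the laws of $g(v)/m$ over the vertices $v\in W$ of degree $d$,
and divide by $m$. Along a subsequence these measures converge weakly for every $d$,
and the limits add to at most $(1-\rho)\lambda$. For fixed $\omega$, convolution with
the noise turns weak convergence into convergence in total variation. The limits are
absolutely continuous, so the effect of this convolution on them vanishes as
$\omega\to\infty$. The claim follows if $\omega$ grows slowly enough.

\medskip\noindent\emph{Rounds.}
Greedily partition the edges into sets $E_1,\ldots,E_J$, where $J=4\Delta$, so that
no small vertex meets two edges of one set, and each set has only pendant edges or
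only internal edges. We will label $E_j$ in round $j$. Let $V_j$ be the set of small
nonleaves whose last edge lies in $E_j$. If $W=V(G)$, let $\Pi$ be the set of indices
of the pendant sets; otherwise let $\Pi=\emptyset$. For $0\le j\le J$ put
$w_j=\lceil m\omega^{-2(J+1-j)}\rceil$. For each integer $x$ define
\[
a_j(x)=\frac{|\{e\in E_j:|h(e)-x|\le w_j\}|}{2w_j},\qquad
b_j(x)=\frac{|\{v\in V_j:|h(v)-x|\le w_j+\Delta w_{j-1}\}|}{2w_j}.
\]
These functions are supported on $O(m)$ integers. By (G1), each numerator has
variance $O(m\log m)=o(w_j^2)$. Because of the noise, a shift by $O(w_J)$ changes the
law of $h(e)$ or $h(v)$ by $O(1/\omega)$ in total variation. So whp, up to errors of
$\ell^1$-norm $o(m)$, we have $a_j(x)=\sum_{e\in E_j}\Pr(\lfloor h(e)\rfloor=x)$ and
$b_j(x)=\sum_{v\in V_j}\Pr(\lfloor h(v)\rfloor=x)$. By (G2) and (G3), we can therefore
choose $0\le\alpha_j\le a_j$ and $0\le\beta_j\le b_j$, with
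$\sum_x(a_j-\alpha_j)(x)+\sum_x(b_j-\beta_j)(x)=o(m)$, such that
\[
\sum_j\alpha_j\le\mathbf 1_{[1,m]}\qquad\text{and}\qquad
\sum_{j\in\Pi}\alpha_j+\sum_j\beta_j\le1-\rho .
\]
At a further cost of $o(m)$, we may assume that all nonzero values of $\alpha_j$ and
$\beta_j$ are at least $\omega^{-0.1}$.

Consider the numbers $h(v)-h(e)$, where $v$ is a small nonleaf on $e$, and the
numbers $h(u)-h(v)$, where $u$ and $v$ are adjacent small nonleaves. Each contains an
independent noise term, so has density $O(\omega/m)$. Apply Chebyshev's inequality to
a grid of $(\log m)^{O(1)}$ intervals. We find that whp, for $0\le j\le J$,
\begin{equation}\label{spread}
\text{every interval of length $w_j$ contains $O(\omega w_j)$ of these numbers.}
\end{equation}
Fix an outcome $h$ with all these properties and with no integer values.

\medskip\noindent\emph{Pools.}
Give each integer $x$ an independent uniform mark in $[0,1]$. We define disjoint
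\emph{label pools} $L_j$ by cutting consecutive intervals of lengths $\alpha_j(x)$ from
$[0,1]$, starting with those for $j\in\Pi$; we put $x$ in $L_j$ if its mark falls in
the corresponding interval. We define disjoint \emph{sum pools} $\Sigma_j$ in the same
way, using lengths $\beta_j(x)$ and starting where the intervals for $\Pi$ end. Let
$R$ be the set of integers with mark above $1-\rho$. Thus $R$, the $\Sigma_j$, and the
$L_j$ with $j\in\Pi$ are pairwise disjoint.

Put $A_j=\mathbf 1_{L_j}/a_j$ and $B_j=\mathbf 1_{\Sigma_j}/b_j$, with $0/0=0$. These
functions are at most $\omega^{0.1}$, and their means $\bar A_j=\alpha_j/a_j$ and
$\bar B_j=\beta_j/b_j$ are at most 1. Consider all sums
\begin{equation}\label{pattern}
\sum_{x\in I}\ \prod_{i=1}^k\phi_i(x+\eta_i),\qquad
k\le4,\quad \phi_i\in\{A_j,B_j,\bar A_j,\bar B_j,\mathbf 1_R\},
\end{equation}
where $I\subseteq[-m^2,m^2]$ is an interval of length $O(m)$, and the \emph{shifts}
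$\eta_i$ are distinct integers in $[-m^2,m^2]$. There are polynomially many such sums.
Each depends on $O(m)$ marks, and one mark changes it by $O(\omega^{0.4})$. By the
bounded differences inequality~\cite{McD}, we can fix the marks so that every
sum~\eqref{pattern} is within $m^{2/3}$ of its expectation. Since the shifts are
distinct, this expectation is obtained by replacing each factor with its mean. In
particular, (d) holds.

\medskip\noindent\emph{One round.}
In round $j$ we give all but $o(m)$ edges $e\in E_j$ distinct labels from $L_j$, each
within $w_j$ of $h(e)$. We drop the subscript $j$ from $w,a,b,\alpha,\beta,A,B$. Let
$C_e$ be the set of ends $v\in V_j$ of $e$ whose other edges have all been labeled, and
let $p_v>0$ be the sum of those labels. Then $p_v$ is within $\Delta w_{j-1}$ of
$h(v)-h(e)$. By~\eqref{spread},
\begin{equation}\label{mult}
\text{each integer occurs $O(w/\omega)$ times as $p_v$, or as $p_u-p_v$ with $C_e=\{u,v\}$.}
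\end{equation}
Discard the $o(m)$ edges with $p_u=p_v$. Let $I_e$ be the set of $2w$ integers within
$w$ of $h(e)$.

Form a hypergraph whose nodes are the remaining edges of $E_j$, the labels in $L_j$,
and disjoint copies of the sums in $\Sigma_j$. For each $e$ and $x\in I_e$, take the
hyperedge consisting of $e$, the label $x$, and the sums $x+p_v$ for $v\in C_e$,
provided that all of these are nodes. Give it weight
\[
\frac1{2w}A(x)\prod_{v\in C_e}B(x+p_v).
\]
By~\eqref{mult}, every pair of nodes has load $O(\omega^{0.3}/\omega)=o(1)$.
By~\eqref{pattern}, the load on $e$ is
\[
\frac1{2w}\sum_{x\in I_e}\bar A(x)\prod_{v\in C_e}\bar B(x+p_v)+o(1)\le1+o(1).
\]
Each integer $x$ lies in at most $2wa(x)$ of the sets $I_e$, and in at most $2wb(x)$ of
the sets $I_e+p_v$. So the total weight is at least
$|E_j|-\sum_x(a-\alpha)(x)-\sum_x(b-\beta)(x)-o(m)=|E_j|-o(m)$.

The load on a label $x$ is $\frac{A(x)}{2w}\sum_e\Phi_e(x)$, where
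$\Phi_e(x)=\mathbf 1_{I_e}(x)\prod_{v\in C_e}B(x+p_v)$. Define $\bar\Phi_e$ by replacing
$B$ with $\bar B$. Replacing each $\Phi_e$ by $\bar\Phi_e$ would make this load at most 1.
If $e$ and $e'$ have no shift in common, then \eqref{pattern} shows that the inner
product of $\Phi_e-\bar\Phi_e$ and $\Phi_{e'}-\bar\Phi_{e'}$ is $O(m^{2/3})$. For each
$e$ there are $O(w/\omega)$ other choices of $e'$, by~\eqref{mult}, and each gives an
inner product $O(w\omega^{0.4})$. Hence
\[
\sum_x\Bigl(\frac1{2w}\sum_e(\Phi_e-\bar\Phi_e)(x)\Bigr)^2
=O\bigl(m^{8/3}/w^2+m\omega^{-0.6}\bigr)=O(m\omega^{-0.6}).
\]
By Cauchy--Schwarz and the bound $A\le\omega^{0.1}$, the loads on labels exceed 1 by a
total of $O(m\omega^{-0.2})$. The load on a sum $s$ is
\[
\frac{B(s)}{2w}\sum_e\sum_{v\in C_e}\mathbf 1_{I_e}(s-p_v)\,A(s-p_v)
\prod_{u\in C_e\setminus\{v\}}B(s+p_u-p_v),
\]
and the same argument applies, with shifts $-p_v$ and $p_u-p_v$. Thus we can reduce all
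loads to at most 1 by removing weight $o(m)$. Kahn's theorem now gives a matching that
covers all but $o(m)$ edges of $E_j$. We use it to label those edges. The vertices it
completes receive distinct sums in $\Sigma_j$.

\medskip
After round $J$, put the unused labels on the $o(m)$ unlabeled edges arbitrarily. Now
(a) is clear, and (b) follows from the disjointness of the pools. For (c),
apply~\eqref{spread} with $j=J$ to the small nonleaves whose edges were all labeled
during the rounds. There are at most $2m/\Delta+o(m)$ other nonleaves.
\end{proof}

Our last lemma removes the remaining coincidences. Two vertices of $W$ \emph{collide}
if their sums are equal. An edge \emph{separates} two vertices if it meets exactly one
of them. A vertex is \emph{large} if its degree is at least $m^{0.8}/2$, and
\emph{giant} if its degree is at least $m^{0.9}$. There are at most $4m^{0.2}$ large
vertices, and a giant vertex can collide only with a large one.

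\begin{replemma}
Let $f$ and $R$ satisfy {\rm(b)}, {\rm(c)}, and {\rm(d)}. Let $I$ be an interval of
$\Omega(m)$ labels, and call an edge \emph{movable} if its label is in $I$. Suppose that:
\begin{itemize}
\item[\rm(e)] every colliding pair is separated by a movable edge, and every large vertex
meets two movable edges;
\item[\rm(f)] for some constant $\kappa>0$ and every edge set $N$, at least
$\kappa m-7|N|$ movable edges $d\notin N$ have the following property: every pair in $W$
separated by $d$, other than a leaf and its neighbor, is separated by a movable edge
outside $N\cup\{d\}$.
\end{itemize}
Then for large $m$ we can permute the labels in $I$ so that no two vertices of $W$ collide.
\end{replemma}
\begin{proof}
In total we will change $O(m^{0.4}+D)$ labels, where $D=o(m)$ is the initial number of
vertices in colliding pairs. So (b) and (c) hold throughout, with uniform error terms.
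Condition (e) also persists, since a pair separated by no movable edge keeps the same
difference of sums.

We first make the sums at large vertices distinct. For a pair $u,u'$, let
$\chi(e)=\mathbf 1_{u\in e}-\mathbf 1_{u'\in e}$. Swapping the labels of $e$ and $d$
changes $f(u)-f(u')$ by $(\chi(e)-\chi(d))(f(d)-f(e))$. So for a fixed $e$, only
$O(m^{0.4})$ choices of $d$ create a new collision between large vertices. Suppose that
large vertices $u$ and $u'$ collide. By (e), some movable edge has $\chi=1$ and another
has $\chi=-1$. One of these two differs in $\chi$ from at least half of the movable
edges. Thus some swap removes this collision and creates no other between large vertices.
After $O(m^{0.4})$ swaps no two large vertices collide, and we maintain this from now on.
In particular, no giant vertex collides with any vertex.

Let $F$ be the set of movable edges that meet no leaf in $W$. By (b), all but $o(m)$
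labels in $R\cap I$ lie on $F$, so $|F|=\Omega(m)$. Let $Z$ be the current set of sums on
$W$; note that $|R\cap Z|=o(m)$. The \emph{shifts} of an edge are its partial sums at its
nongiant ends in $W$. An edge \emph{accepts} $y\in I$ if $y+p\in R\setminus Z$ for each of
its shifts $p$. We claim that for all $F'\subseteq F$ and $Y\subseteq I$,
\begin{equation}\label{mix}
|\{(e,y)\in F'\times Y: e\text{ accepts }y\}|\ge\rho^2|F'||Y|-o(m^2).
\end{equation}
Ignoring $Z$ changes this count by $o(m^2)$. If $e$ has $k$ distinct shifts, let
$\phi_e(y)=\prod_p\mathbf 1_R(y+p)-\rho^k$ for $y\in I$. By (d), the inner product of
$\phi_e$ and $\phi_{e'}$ is $o(m)$ unless $e$ and $e'$ have a common shift. By (c), only
$o(m^2)$ pairs in $F$ do. So $\sum_y(\sum_{e\in F'}\phi_e(y))^2=o(m^3)$, and
Cauchy--Schwarz gives~\eqref{mix}.

We proceed in \emph{moves}. Each move changes $O(1)$ labels and increases the number of
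distinct sums on $W$, which will prove the lemma. At the start of a move, call $y\in I$
\emph{popular} if at least $\rho^2|F|/2$ edges of $F$ accept it. By~\eqref{mix}, only
$o(m)$ labels in $I$ are unpopular. Changing $O(1)$ labels alters the shifts of
$O(m^{0.9})$ edges and adds $O(1)$ elements to $Z$. So by (c), throughout the move each
popular label is accepted by $\Omega(m)$ edges of $F$.

\medskip\noindent\emph{Rotations.}
Suppose that $u$ and $u'$ collide and are separated by an edge $e$ with a popular label
$x$. We show that a cyclic permutation of three popular labels removes this collision and
creates no new one.

By (d), the edge $e$ accepts $\Omega(m)$ labels in $R\cap I$, and almost all of these lie
on $F$. Also $\Omega(m)$ edges of $F$ accept $x$. So by~\eqref{mix} there are
$\Omega(m^2)$ pairs $e_1,e_2\in F$, with labels $y_1,y_2$, such that $e$ accepts $y_1$,
$e_1$ accepts $y_2$, and $e_2$ accepts $x$. We will give each of the three edges the
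label it accepts. First discard the pairs for which one of the following occurs.
\begin{itemize}
\item One of $y_1,y_2$ is unpopular, or two of the three edges coincide or share a
nongiant vertex. This excludes $o(m^2)$ pairs.
\item There are shifts $p,p_1,p_2$ of $e,e_1,e_2$ with $p+y_1=p_1+y_2$, or
$p+y_1=p_2+x$, or $p_1+y_2=p_2+x$. The first two equations exclude $O(m)$ pairs. In the
third, $e_2$ leaves at most two values for $p_1$, so by (c) it excludes $o(m^2)$ pairs.
\item Two large vertices would collide. The difference of their sums changes by
\[
\chi(e)(y_1-x)+\chi(e_1)(y_2-y_1)+\chi(e_2)(x-y_2).
\]
For given values of $\chi$, this is identically zero or is a nonconstant affine function
of $(y_1,y_2)$. So this excludes $O(m^{1.4})$ pairs.
\end{itemize}
Use any remaining pair. The nongiant ends in $W$ of the three edges receive sums outside
$Z$. Two of these sums agree only if they belong to ends of the same edge, and then they
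agreed before. So there is no new collision. Neither $u$ nor $u'$ is giant, and $e$
separates them, so they no longer collide.

\medskip\noindent\emph{A move.}
Take a colliding pair and a movable edge $e$ that separates it. Let $N$ be the set of
edges with unpopular labels. Choose $d\ne e$ as in (f), such that swapping the labels of
$e$ and $d$ creates no collision between large vertices, and make this swap. The number
of distinct sums falls by at most 4. Now $e$ has a popular label, and so does every
movable edge outside $N\cup\{d\}$. Each new colliding pair is separated by $e$ or by $d$,
and a leaf never collides with its neighbor. So the chosen pair, and every new colliding
pair, is separated by an edge with a popular label.

Now apply rotations until we have made five or none is possible. Each rotation increases
the number of distinct sums, and preserves the set of edges with popular labels. After
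five rotations we have more distinct sums than at the start of the move. If we stop
sooner, then the chosen collision and all new collisions have disappeared, and again we
have more distinct sums.
\end{proof}

We can now put the pieces together.

\begin{mainthm}
For each $\eps>0$ there is $m_0$ such that an admissible graph with $m\ge m_0$ edges is
antimagic if either
\begin{itemize}
\item[\rm(i)] its average degree is at least $\delta+\eps$, or
\item[\rm(ii)] at most $(2/5-\eps)m$ of its components are trees.
\end{itemize}
The constant $\delta$ cannot be decreased, and the constant $2/5$ cannot be increased. For
forests, the least constant that can replace $\delta$ in {\rm(i)} is $10/7$.
\end{mainthm}
\begin{proof}
Suppose that there is a sequence of counterexamples with $m\to\infty$. An isolated vertex
has sum 0, so we may delete it. By passing to a subsequence, we may assume that
$\ell=\Omega(m)$ or $\ell=o(m)$. Take $g$ from the Fractional Lemma, and $f$ and $R$ from
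the Matching Lemma.

First suppose that $\ell=\Omega(m)$, so $W=V(G)$. We apply the Repair Lemma with every
edge movable. Condition (e) holds because $G$ has no isolated vertex or edge. For (f), let
$d\notin N$ be an internal edge without the required property. Then there is a pair
$z,z'$, with $z\in d$ and $z'\notin d$, such that $z'$ is not a leaf adjacent to $z$ and
all other edges separating this pair lie in $N$. So $z$ meets at most two edges outside
$N$, namely $d$ and possibly $zz'$. Hence at most $4|N|$ edges $d$ arise in this way with
$z$ on an edge of $N$. Otherwise the edges at $z$ are exactly $d$ and $zz'$. Then $z'$ is
a nonleaf whose only edge outside $N$ is $zz'$, so $z'$ meets $N$ and determines $d$. This
accounts for at most $2|N|$ more edges. Thus at least $\ell-7|N|$ edges have the property,
and $G$ is antimagic.

Now suppose that $\ell=o(m)$, so $W$ is the set of nonleaves. Let $I$ consist of the labels
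greater than $0.9m$. The surplus in (G5) is at most $m$, so it is $\Omega(m)$ with
probability bounded away from 0. Choose an outcome in which this happens, as well as the
events that hold whp. By (a), the movable pendant edges have surplus $\Omega(m)$.

Call a nonleaf \emph{safe} if its sum exceeds $m$, it meets two labels greater than $m/10$,
it collides with no nonleaf, it is not large, and it meets no internal edge. By (G3), (G4),
(a), and (b), all but $o(m)$ nonleaves are safe. We give each unsafe nonleaf at least two
movable edges, by swapping at most two of its labels with labels of movable pendant edges.
We take these labels only from vertices that retain two movable pendant edges. The surplus
allows this, and it remains $\Omega(m)$. Conditions (b) and (c) still hold.

Now every nonleaf either meets two movable edges, or is safe and has unchanged labels. So
(e) holds. Each movable pendant edge outside $N$, at a vertex that meets at least three
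such edges, has the property in (f). So (f) holds too, and the Repair Lemma makes the sums
at the nonleaves distinct. These sums all exceed $m$. Indeed, a nonleaf with two movable
edges has sum above $1.8m$, a safe vertex with one has sum above $0.9m+0.1m$, and a safe
vertex with none keeps its sum. The sums at the leaves are distinct and at most $m$. Thus
$G$ is antimagic, and we have a contradiction in both cases.

It remains to prove sharpness. For $t>\tau$, the Threshold Lemma gives graphs that are not
antimagic and whose average degree tends to $4(1+t)/(1+3t)$. This tends to $\delta$ as $t$
decreases to $\tau$.

For the other two constants we recall the argument of~\cite{SLL,CLLLS}. Consider
$K_{1,k}\cup tP_3$ with $k\ge2$ and $t=2k+2$, so $m=5k+4$. Every label is the sum at a leaf.
So in an antimagic labeling the centers of the $t$ paths have distinct sums above $m$, and
\[
tm+t(t+1)/2\le 2tm-t(2t-1).
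\]
This says that $5t\le2m+1$, whereas $5t=2m+2$. So this forest is not antimagic. It has
$(2/5+o(1))m$ components and average degree $10/7-o(1)$. Conversely, a forest has $n-m$
components, so a forest of average degree at least $10/7+\eps$ satisfies (ii) with a
suitable positive constant in place of $\eps$.
\end{proof}

We end by noting what the proof does not give. It specifies $\delta$ through
\eqref{feas1} and \eqref{feas2} and determines it to two decimal places, but we do not
know a closed form. It also gives no explicit value of $m_0$, so it does not settle
Conjecture~1 for small graphs.

\end{document}
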